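\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Risk}{\mathcal R}
\newcommand{\grid}{\mathcal T}
\newcommand{\gd}{g_{\rm dense}}
\newcommand{\gs}{g_{\rm sparse}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The minimax cost of tuning soft thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how closely an estimator of a Gaussian mean $\mu\in\R^n$ can match the risk of soft thresholding at the best threshold for $\mu$. The classical oracle inequality for SureShrink has a remainder of order $\sigma^2\sqrt n$, up to logarithms. We prove that the smallest remainder that holds with leading constant one for all $\mu$ is of order
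$\sigma^2\log n/(\log\log n)^2$.
The upper bound is attained by a polynomial-time estimator and requires neither sparsity nor boundedness of $\mu$. The lower bound applies to every estimator, and comes from vectors at the boundary of sparse signal detection. The result also gives the minimax regret for tuning the Lasso under orthogonal design. It extends to level-dependent wavelet thresholds, where the minimax regret is of order $\sigma^2(\log n/\log\log n)^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $y\in\R^n$ be a vector of noisy coefficients, for instance the empirical wavelet coefficients of a signal. For a threshold $t\ge0$, the soft thresholding estimator is
\begin{equation}
\eta_t(y)=\argmin_{w\in\R^n}\Big(\tfrac12\|y-w\|^2+t\|w\|_1\Big).
\end{equation}
It acts on each coordinate through the function $\eta_t(v)=\sign(v)(|v|-t)_+$. We set $\eta_\infty=0$. The accuracy of $\eta_t$ depends strongly on $t$, and the best value of $t$ depends on the unknown signal.

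\subsection*{Problem statement.}
We observe
\begin{equation}\label{model}
y=\mu+\eps,\qquad \eps\sim N(0,\sigma^2I_n),
\end{equation}
where $\sigma$ is known and $\mu\in\R^n$ is arbitrary. Write
\[
R(t)=\E\|\eta_t(y)-\mu\|^2,\qquad R^*(\mu)=\min_{t\in[0,\infty]}R(t).
\]
The \emph{regret} of an estimator $\hat\mu$ is $\E\|\hat\mu-\mu\|^2-R^*(\mu)$, and the minimax regret is
\begin{equation}\label{minimax}
\Delta_n=\inf_{\hat\mu}\ \sup_{\mu\in\R^n}\Big(\E\|\hat\mu-\mu\|^2-R^*(\mu)\Big).
\end{equation}
The infimum is over all estimators. We address two questions.
\begin{itemize}
\item Is $\Delta_n/\sigma^2$ bounded, given that only one real parameter has to be tuned?
\item If it is not, what is its exact order of growth?
\end{itemize}

\subsection*{Overview of the literature.}
The benchmark $R^*(\mu)$ goes back to Donoho and Johnstone \cite{DJ95}. Their SureShrink procedure selects the threshold with Stein's unbiased risk estimate (SURE) \cite{Stein}. Its oracle inequality \cite[Theorem 4]{DJ95} has a remainder of order
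\begin{equation}\label{sureshrink}
\sigma^2\sqrt n\,(\log n)^{5/2},
\end{equation}
with a further term when $\mu$ is very sparse. This analysis was extended to block thresholding in \cite{CaiZhou} and to non-Gaussian noise in \cite{Fathi}, again with remainders that are powers of $n$. The optimism of SURE-tuned estimators is studied in \cite{TR}. Selection by SURE among Lipschitz estimators is studied in \cite{BZ}.

A second group of results controls a ratio of risks. Thresholds chosen by false discovery rate control or by empirical Bayes adapt to unknown sparsity \cite{ABDJ,JS}. Jiang and Zhang \cite{JZ13} show that soft thresholding at the false discovery rate level has risk $(1+o(1))R^*(\mu)$ over a wide range of sparse vectors. General empirical Bayes methods \cite{Zhang,JZ09} compete in a similar sense with all coordinatewise rules. These guarantees allow a regret that grows with $R^*(\mu)$, which can be as large as $n\sigma^2$.

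Additive guarantees are well understood for linear estimators. A family of $M$ affine estimators with bounded operator norms can be aggregated with regret of order $\sigma^2\log M$ \cite{LB,DS,Bellec}. For the ordered linear smoothers of \cite{Kneip}, regret $C\sigma^2$ is achievable for every $M$ \cite{BY}. The proof in \cite{BY} uses the ordering to bound the noise uniformly in the tuning parameter without a union bound, and absorbs it into a quadratic term. We use this mechanism for small thresholds in Lemma~\ref{lem:dense}.

We know of no earlier upper bound on $\Delta_n$ that is smaller than a power of $n$, and of no lower bound that tends to infinity.

\subsection*{Tuning soft thresholding costs slightly less than a logarithm.}
We prove that
\[
\Delta_n\asymp\sigma^2\,\frac{\log n}{(\log\log n)^2}.
\]
Thus the remainder \eqref{sureshrink} can be reduced to less than $\sigma^2\log n$, for every $\mu$. On the other hand, no estimator has bounded regret, although $|\eta_t|$ is monotone in $t$.

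\smallskip\noindent\textit{Notation.}
The letters $c,C$ denote positive absolute constants that may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$. Throughout,
\[
\tau=\sqrt{2\log n},\qquad L=\log\tau,
\]
so that the rate above is $\sigma^2\tau^2/L^2$ up to constants.

\section{Construction of the estimator}\label{sec:construction}

We describe the estimator for $\sigma=1$. In general, apply it to $y/\sigma$ and multiply the result by $\sigma$.

A \emph{rule} is an odd, Lipschitz, piecewise smooth function $g:\R\to\R$, applied to $y$ coordinatewise. We specify rules on $[0,\infty)$ only. Let
\begin{equation}\label{criterion}
S(g)=\sum_{i=1}^n\Big[(y_i-g(y_i))^2+2g'(y_i)\Big],\qquad \hat N(t)=\#\{i:|y_i|>t\}.
\end{equation}
For a fixed rule, $S(g)-n$ is Stein's unbiased estimate of its risk. If $g$ has data-dependent coefficients, they are held fixed when computing $g'$. Let $\grid=\{k/n:k=0,1,2,\dots\}$. The estimator has one component for each of three ranges of the optimal threshold.

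\subsection*{Small thresholds.}
As in \cite{Zhang}, we estimate the density of the observations with a Fourier kernel. Let $D(z)=\sin(\tau z)/(\pi z)$ and
\[
\hat p(t)=\sum_{i=1}^n\big[D(t-y_i)+D(t+y_i)\big].
\]
Then $t\hat N(t)-\hat p(t)$ is a nearly unbiased estimate of $R'(t)/2$. Define
\begin{equation}\label{dense}
\gd=\eta_{\hat t},\qquad \hat t\in\argmin_{t\in\grid\cap[0,1]}\big|t\hat N(t)-\hat p(t)\big|.
\end{equation}

\subsection*{Large thresholds.}
The \emph{depth} of a level $v\ge0$ is $x(v)=\tau(\tau-v)$. Let $v_k=\tau-kL/\tau$ be the level at depth $kL$. We start from the rule
\begin{equation}\label{g0}
g_0=\eta_\tau+\frac{\tau}{30}\big(\eta_\tau-\eta_{\tau+1/\tau}\big),
\end{equation}
which vanishes on $[0,\tau]$, and add corrections on $49$ windows below $\tau$. For $j=0,\dots,48$, let $x_j=(4+j/4)L$ and
\begin{equation}\label{hj}
h_j(v)=e^{-(x(v)-x_j)/2}\,\chi\big(x(v)-x_j\big)^2,\qquad \chi(z)=\min(1,z,L-z)_+ .
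\end{equation}
On $[0,\infty)$, each $h_j$ takes values in $[0,1]$ and is supported in $[v_{17},\tau]$. Put
\[
\hat T_j=\sum_{i=1}^n\big[y_ih_j(y_i)-h_j'(y_i)\big],\qquad Q_j=\frac{Le^{x_j}}\tau,\qquad
\theta_j=\min\Big(1,\frac{(\hat T_j)_+}{Q_j}\Big).
\]
With an absolute constant $K$ that is fixed in Lemma~\ref{lem:sparse}, define
\begin{equation}\label{sparse}
\gs=g_0+\kappa\sum_{j=0}^{48}\theta_jh_j,\qquad \kappa=K/L.
\end{equation}

\subsection*{Intermediate thresholds.}
Let $H(z)=2(1-|z-1|)_+-(1-|z-3|)_+$ and $w=1/(100\tau)$. For $t\in[1,\tau]$, define
\begin{equation}\label{ft}
f_t(v)=\eta_t(v)+\frac w{10}\,H\Big(\frac{v-t}{w}\Big).
\end{equation}
This small change near the kink of $\eta_t$ lowers the risk by enough to pay for the selection of $t$.

\subsection*{The final estimator.}
First choose a default rule $\hat g$ and a level $\hat v$:
\[
(\hat g,\hat v)=\begin{cases}(\gd,0)&\text{if }S(\eta_3)-S(\eta_2)>n^{3/4},\\ (\gs,v_{17})&\text{otherwise.}\end{cases}
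\]
Let $\pen(t)=\tau^{7/2}\big(\hat N(t)^{1/2}+\tau\big)$, and let $\tilde t$ minimize $S(f_t)+\pen(t)$ over $\grid\cap[1,\tau]$. We leave the default only if $f_{\tilde t}$ is clearly better:
\begin{equation}\label{final}
\hat\mu=\begin{cases}f_{\tilde t}(y)&\text{if }S(f_{\tilde t})+\pen(\tilde t)<S(\hat g)-\pen(\hat v),\\ \hat g(y)&\text{otherwise.}\end{cases}
\end{equation}
The computation consists of $O(n\tau)$ sums of $n$ terms each.

\section{Minimax regret for soft thresholding}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,n_0>0$ such that the following holds in the model \eqref{model} for all $n\ge n_0$. The estimator \eqref{final} satisfies
\begin{equation}\label{upper}
\E\|\hat\mu-\mu\|^2\le R^*(\mu)+C\sigma^2\frac{\log n}{(\log\log n)^2}\qquad\text{for all }\mu\in\R^n.
\end{equation}
Conversely, for every estimator $\tilde\mu$ there is $\mu\in\R^n$ such that
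\begin{equation}\label{lower}
\E\|\tilde\mu-\mu\|^2\ge R^*(\mu)+c\,\sigma^2\frac{\log n}{(\log\log n)^2}.
\end{equation}
\end{theorem}

Here is the origin of the rate, for $\sigma=1$. Take a vector with $n^{1/4+o(1)}$ nonzero entries of size about $\tau/2$. This lies on the detection boundary for sparse mixtures \cite{Ingster,DJin}, and the parameters can be chosen so that the vector cannot be reliably distinguished from $0$. The best soft threshold nevertheless improves on the zero estimator by an amount of order $\tau^2/L$. An estimator with risk $\Delta$ at $\mu=0$ can improve on the zero estimator by at most about $2\tau\sqrt\Delta$. Comparing these two quantities forces $\Delta\ge c\tau^2/L^2$.

The upper bound rests on a converse. If a moderate signal is useful to a soft threshold at some depth, then it is also present at a range of neighboring depths of length proportional to $L$. The functions $h_j$ collect it over this range. They can therefore be added with the small factor $\kappa=K/L$, at a cost of order $\kappa^2\tau^2$ when there is no signal.

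The theorem transfers directly to the Lasso with orthonormal design.

\begin{corollary}[Application to the Lasso]
Let $X\in\R^{n\times d}$ satisfy $X^TX=I_d$ with $d\ge n_0$. Let $\hat\beta_\lambda$ minimize $\frac12\|y-X\beta\|^2+\lambda\|\beta\|_1$. In the model \eqref{model},
\[
\inf_{\tilde\mu}\sup_{\mu\in\R^n}\Big(\E\|\tilde\mu-\mu\|^2-\inf_{\lambda\ge0}\E\|X\hat\beta_\lambda-\mu\|^2\Big)\asymp\sigma^2\frac{\log d}{(\log\log d)^2}.
\]
\end{corollary}

Indeed, $\hat\beta_\lambda=\eta_\lambda(X^Ty)$. For the upper bound, apply \eqref{final} to $X^Ty$ and multiply by $X$. For the lower bound, take $\mu$ in the range of $X$. The part of $y$ orthogonal to this range is then independent noise, and Lemma~\ref{lem:prior} below covers randomized estimators.

The estimator \eqref{final} is not itself a soft thresholding estimator, and it requires $\sigma$. It is designed to identify the rate: we have not optimized the constants, and the value of $n_0$ given by the proof is very large.

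\section{Multiple blocks and level-dependent thresholds}

Wavelet methods usually allow a different threshold at each resolution level. Suppose that $\mu=(\mu^{(1)},\dots,\mu^{(J)})$ is divided into blocks of sizes $n_1,\dots,n_J$. The benchmark is now $\sum_kR^*(\mu^{(k)})$.

\begin{theorem}\label{thm:blocks}
In the model \eqref{model}, let
\[
\Delta=\inf_{\tilde\mu}\sup_{\mu}\Big(\E\|\tilde\mu-\mu\|^2-\sum_{k=1}^JR^*(\mu^{(k)})\Big),\qquad
\omega=\sum_{k:\,n_k\ge n_0}\frac{\log n_k}{(\log\log n_k)^2}.
\]
Then, for absolute constants $c,C>0$,
\[
c\,\sigma^2\omega\le\Delta\le C\sigma^2\omega+\sigma^2\sum_{k:\,n_k<n_0}n_k.
\]
In particular, for dyadic blocks $n_k=2^{k-1}$ and $n=2^J-1$ large enough,
\[
\Delta\asymp\sigma^2\Big(\frac{\log n}{\log\log n}\Big)^2.
\]
\end{theorem}

The dyadic case is the setting for which SureShrink was designed. The upper bound holds for every signal, with no smoothness assumption. The lower bound shows that pooling information across levels cannot improve the order of the worst-case regret.

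\section{Proofs}

By scaling we take $\sigma=1$. We assume throughout that $n$ exceeds a sufficiently large absolute constant.

For $Z\sim N(0,1)$, let
\[
m(t)=\E(Z-t)_+=\varphi(t)\int_0^\infty ze^{-tz-z^2/2}\,dz .
\]
We use the standard bounds $m(t)\le\varphi(t)/t^2$ and $\E(Z-t)_+^2\le2\varphi(t)/t^3$ for $t>0$. For $t\ge1$ we also use $m(t)\ge c\varphi(t)/t^2$ and $t\le\varphi(t)/\bar\Phi(t)\le t+1$.

For $u,v\ge0$, define
\begin{align*}
p_u(v)&=\varphi(v-u)+\varphi(v+u)=2\varphi(v)e^{-u^2/2}\cosh(uv),\\
s_u(v)&=u\,p_u(v)\tanh(uv)=2u\,\varphi(v)e^{-u^2/2}\sinh(uv),\\
b_u(v)&=\int_0^uz\,p_z(v)\,dz.
\end{align*}
Let $p,s,b$ be the sums of $p_u,s_u,b_u$ over $u=|\mu_1|,\dots,|\mu_n|$. Let $N(t)=\int_t^\infty p=\E\hat N(t)$, and let $q=2n\varphi$, which is the value of $p$ when $\mu=0$. The risk of a fixed rule is
\begin{equation}\label{risk}
\Risk(g)=\E\|g(y)-\mu\|^2=\|\mu\|^2+\int_0^\infty(g^2p-2gs).
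\end{equation}
Direct differentiation gives
\begin{equation}\label{derivatives}
\partial_vp_u=s_u-vp_u,\qquad \partial_up_u=\big(v\tanh(uv)-u\big)p_u .
\end{equation}
We will also use three elementary facts:
\begin{align}
&u\mapsto p_u(v)\text{ is nondecreasing on }[0,v-1]&&\text{if }v\ge2,\label{mono}\\
&u^2p_u(v)\le n^{-2}&&\text{if }u>4\tau,\ v\le\tau+1,\label{huge}\\
&e^{x(v)}/2\le q(v)\le e^{x(v)}&&\text{if }v_{17}\le v\le\tau.\label{null}
\end{align}
For \eqref{mono}, the function $u\mapsto v\tanh(uv)-u$ is concave, and it is nonnegative at $0$ and at $v-1$. The bound \eqref{huge} follows from $p_u(v)\le2\varphi(u-\tau-1)$. Finally, \eqref{null} follows from $q(v)=\sqrt{2/\pi}\,\exp(x-x^2/(2\tau^2))$ with $x=x(v)$.

The first lemma describes the risk curve. The derivative formula is a variant of one in \cite{DJ94}, and the unimodality of $R$ is known \cite{MMB}. We give the short proof.

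\begin{lemma}[The risk curve]\label{lem:curve}
\begin{enumerate}
\item[(a)] $R'(t)=2(tN(t)-p(t))=2(b(t)-2nm(t))$ and $R''=2(N-s)\le2n$.
\item[(b)] $N/\bar\Phi$ is nondecreasing and $N\ge2n\bar\Phi$. Moreover $s_u\ge-b_u'$ for every $u$.
\item[(c)] There is $t^*\in(0,\infty]$ such that $R'<0$ on $[0,t^*)$ and $R'>0$ on $(t^*,\infty)$. If $t^*\le1$, then $|R'(t)|\ge cn|t-t^*|$ for $t\in[0,3]$.
\item[(d)] For finite $t\in(0,t^*]$, we have $p(t)\le2q(t)$ and $s(t)\le2q(t)/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{risk} and \eqref{derivatives},
\[
R'(t)=2\int_t^\infty\big(s(v)-(v-t)p(v)\big)dv=2\int_t^\infty(tp+p')=2(tN(t)-p(t)).
\]
Differentiating again gives the formula for $R''$. Since $\partial_u\int_t^\infty p_u=p_u(t)\tanh(ut)$, the function $u\mapsto t\int_t^\infty p_u-p_u(t)$ has derivative $up_u(t)$. It equals $-2m(t)$ at $u=0$. This proves (a).

The ratio $N(t)/\bar\Phi(t)$ is the $\varphi$-average over $[t,\infty)$ of the nondecreasing function $p/\varphi$, and it equals $2n$ at $t=0$. For a single coordinate, (a) gives $N-s=b'+2\bar\Phi$, so $s\ge-b'$. This proves (b).

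The function $b/\varphi$ is nondecreasing. The function $m/\varphi$ is strictly decreasing, with derivative at most $-c$ on $[0,3]$. Hence $R'/\varphi$ is strictly increasing, with derivative at least $cn$ on $[0,3]$. Since $R'(0)=-2p(0)<0$, (c) follows.

For $t\le t^*$ we have $b(t)\le2nm(t)\le q(t)/t^2$. Using $\tanh z\le z$,
\[
\partial_up_u(t)\le t^2up_u(t),\qquad
\partial_us_u(t)=\big((1-u^2)\tanh(ut)+ut\big)p_u(t)\le2tup_u(t).
\]
Integrating in $u$ and summing over the coordinates gives $p\le q+t^2b$ and $s\le2tb$. This proves (d).
\end{proof}

From now on, $t^*$ is the optimal threshold and $R^*=R(t^*)$.

\begin{lemma}[Improving a soft threshold]\label{lem:slack}
For every $t\in[1,\tau]$,
\[
\Risk(f_t)\le R(t)-c\,p(t)/\tau^3+1.
\]
\end{lemma}

\begin{proof}
Let $h(v)=H((v-t)/w)$, which is supported in $I=[t,t+4w]$. By \eqref{risk}, a coordinate with $|\mu_i|=u$ contributes
\begin{equation}\label{contribution}
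-\frac w5\int hs_u+\frac w5\int(v-t)hp_u+\frac{w^2}{100}\int h^2p_u
\end{equation}
to $\Risk(f_t)-R(t)$.

Suppose that $u\le4\tau$. On $I$, the logarithmic derivatives of $p_u$ and (for $u>0$) of $s_u$ are $u\tanh(uv)-v$ and $u\coth(uv)-v$. Both are at most $5\tau$ in absolute value. Hence $p_u$ and $s_u$ vary on $I$ by a factor of at most $e^{20\tau w}\le5/4$. The positive and negative parts of $H$ satisfy
\[
\int H_+=2,\quad\int H_-=1,\quad\int zH_+=2,\quad\int zH_-=3,\quad\int H^2=\tfrac{10}3 .
\]
With $a=\min_Ip_u\ge\frac45p_u(t)$, we obtain
\[
\int hs_u\ge0,\qquad\int(v-t)hp_u\le-\tfrac12w^2a,\qquad\int h^2p_u\le\tfrac{25}6wa .
\]
So \eqref{contribution} is at most $-w^3a/20\le-w^3p_u(t)/25$.

If $u>4\tau$, then \eqref{contribution} and $p_u(t)$ are both $O(n^{-2})$ by \eqref{huge}. Summing over the coordinates proves the lemma.
\end{proof}

\begin{lemma}[Small thresholds]\label{lem:dense}
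If $t^*\le1$, then $\E\|\gd(y)-\mu\|^2\le R^*+C\tau^{3/2}$.
\end{lemma}

\begin{proof}
The loss $\ell(t)=\|\eta_t(y)-\mu\|^2$ has right derivative
\[
\ell'(t)=2\sum_i\big(t-\eps_i\sign(y_i)\big)1\{|y_i|>t\},
\]
whose mean is $R'(t)$. Let
\[
Z_1=\sup_{t\in[0,1]}\big|t\hat N(t)-\hat p(t)-R'(t)/2\big|,\qquad Z_2=\sup_{t\in[0,1]}|\ell'(t)-R'(t)|.
\]
Since $|R''|\le Cn$ on $[0,1]$, some point of $\grid\cap[0,1]$ has $|R'|\le C$. The definition of $\hat t$ and Lemma~\ref{lem:curve}(c) then give $n|\hat t-t^*|\le C(Z_1+1)$. Using $R'(t^*)=0$ and $R''\le2n$,
\begin{equation}\label{dense-basic}
\ell(\hat t)-\ell(t^*)\le n(\hat t-t^*)^2+Z_2|\hat t-t^*|\le C(1+Z_1^2+Z_2^2)/n .
\end{equation}

Let $\xi_i$ be a square integrable function of $y_i$. Then
\begin{equation}\label{ordered}
\E\sup_{t\ge0}\Big(\sum_i\big(\xi_i1\{|y_i|>t\}-\E[\xi_i1\{|y_i|>t\}]\big)\Big)^2\le16\sum_i\E\xi_i^2 .
\end{equation}
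To see this, symmetrize with independent signs, which costs a factor $4$. Given $y$, the sets $\{i:|y_i|>t\}$ are nested, so the symmetrized sums are partial sums of a single martingale. Doob's $L^2$ inequality costs another factor $4$. By \eqref{ordered}, $\E Z_2^2\le Cn$ and $\E\sup_t(\hat N(t)-N(t))^2\le Cn$.

It remains to treat $\hat p$. The Fourier transform of $D$ is the indicator of $[-\tau,\tau]$. Hence
\[
|\E\hat p(t)-p(t)|\le Cn\int_\tau^\infty e^{-z^2/2}dz\le C.
\]
Let $\Gamma=\hat p-\E\hat p$. Each $y_i$ has density at most $1$, and
\[
\|D\|_\infty\le\tau,\qquad\|D\|_2^2\le\tau,\qquad\|D'\|_\infty\le\tau^2,\qquad\|D'\|_2^2\le\tau^3 .
\]
A sum of independent centered variables, each bounded by $B$ and with total variance $V$, has fourth moment at most $3V^2+B^2V$. Therefore $\E\Gamma(t)^4\le Cn^2\tau^2$ and $\E\Gamma'(t)^4\le Cn^2\tau^6$. By H\"older's inequality,
\[
\E\sup_{[0,1]}\Gamma^4\le\int_0^1\E\big[\Gamma^4+4|\Gamma|^3|\Gamma'|\big]\le Cn^2\tau^3 .
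\]
Thus $\E Z_1^2\le Cn\tau^{3/2}$. Taking expectations in \eqref{dense-basic} completes the proof.
\end{proof}

The next three lemmas treat large thresholds. Write $x^*=x(t^*)$, so that $t^*\ge v_{16}$ means $x^*\le16L$.

\begin{lemma}[The rule $g_0$]\label{lem:g0}
Assume that $t^*\ge v_{16}$. Then
\begin{equation}\label{p-bound}
p\le6q+2s\qquad\text{on }[v_{17},\tau].
\end{equation}
If $x^*\le9L/2$, then $\Risk(g_0)-R^*\le C\tau^{3/2}$. If $x^*>9L/2$, then, for absolute constants $C_1,c_1>0$,
\begin{equation}\label{gap}
\Risk(g_0)-R^*\le C+C_1\frac{s(t^*)}{\tau^2}-c_1\frac{e^{x^*}}{\tau^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in[v_{17},\tau]$. For $u\le1$, the values of $p_u/\varphi$ at $v$ and at $v_{16}$ differ by a factor of at most $e$. Lemma~\ref{lem:curve}(d) at $t=v_{16}$ gives
\begin{equation}\label{small-means}
\sum_{i:\,|\mu_i|\le1}p_{|\mu_i|}(v)\le2e\,q(v)\le6q(v).
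\end{equation}
For $u>1$ we have $p_u(v)\le2s_u(v)$. This proves \eqref{p-bound}.

Next we compare $g_0$ with $\eta_\tau$. Since $\partial_u\int_\tau^\infty p_u\le p_u(\tau)$,
\[
N(\tau)\le2n\bar\Phi(\tau)+\sum_i\int_0^{|\mu_i|}p_z(\tau)\,dz .
\]
By \eqref{mono}, $\int_0^up_z(\tau)dz$ is at most $p_u(\tau)$ if $u\le1$, and at most $2\int_{1/2}^up_z(\tau)dz\le4b_u(\tau)$ if $u>1$. With \eqref{small-means} and $q(\tau)\le1$, this gives $N(\tau)\le C+4b(\tau)$.

Because $b/\varphi$ is nondecreasing, $b\ge b(\tau)/3$ on $[\tau,\tau+1/\tau]$. Also $2nm\le1$ on this interval. By Lemma~\ref{lem:curve}(a),
\[
R(\tau+1/\tau)-R(\tau)\ge\frac2\tau\Big(\frac{b(\tau)}3-1\Big).
\]
Put $\lambda=\tau/30\ge1$. Expanding the square in the loss of $g_0$ gives
\begin{align}
\Risk(g_0)&=R(\tau)-\lambda\big(R(\tau+1/\tau)-R(\tau)\big)+\lambda(1+\lambda)\E\|\eta_\tau(y)-\eta_{\tau+1/\tau}(y)\|^2\notag\\
&\le R(\tau)-\frac{b(\tau)}{45}+\frac{2N(\tau)}{900}+C\ \le\ R(\tau)-\frac{b(\tau)}{75}+C.\label{top}
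\end{align}
If $t^*\ge\tau$, then $R(\tau)-R^*\le4n\int_\tau^\infty m\le C$, and the lemma follows. Assume now that $t^*<\tau$, so that
\begin{equation}\label{integral}
R(\tau)-R^*=2\int_{t^*}^\tau b-4n\int_{t^*}^\tau m .
\end{equation}
We bound $\int_{t^*}^\tau b_u$ separately for small and large $u$. Below, $v\in[t^*,\tau]$.

Let $u\le0.99\tau$. For $z\le u$, \eqref{derivatives} gives $-\partial_vp_z\ge(v-z)p_z\ge\tau p_z/200$. Hence $b_u\le-200\,b_u'/\tau$. Using this twice, and then Lemma~\ref{lem:curve}(b),
\[
\int_{t^*}^\tau b_u\le\frac{200}\tau b_u(t^*)\le\Big(\frac{200}\tau\Big)^2s_u(t^*).
\]

Let $u>0.99\tau$. By \eqref{mono}, $b_u(v)\le99\int_{0.98\tau}^uzp_z(v)\,dz$. For $z\ge0.98\tau$ we have $-\partial_v\log p_z=v-z\tanh(zv)\le0.03\tau$. Since $\tau-v\le16L/\tau$, it follows that $p_z(v)\le\sqrt\tau\,p_z(\tau)$. Therefore
\[
\int_{t^*}^\tau b_u\le CL\tau^{-1/2}b_u(\tau)\le\frac{b_u(\tau)}{150}.
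\]

Combining these bounds with \eqref{top} and \eqref{integral},
\[
\Risk(g_0)-R^*\le C+C_1\frac{s(t^*)}{\tau^2}-4n\int_{t^*}^\tau m .
\]
If $x^*\le9L/2$, then Lemma~\ref{lem:curve}(d) and \eqref{null} give $s(t^*)/\tau^2\le Ce^{x^*}/\tau^3\le C\tau^{3/2}$. If $x^*>9L/2$, restrict the last integral to $[t^*,t^*+1/\tau]$, where $nm\ge ce^{x^*}/\tau^2$. This gives \eqref{gap}.
\end{proof}

\begin{lemma}[The gain from the windows]\label{lem:windows}
Assume that $t^*\ge v_{16}$. Let $T_j=\int_0^\infty h_js$ and $\bar\theta_j=\min(1,T_j/Q_j)$. For every fixed $K$ and all large $n$,
\[
\E\|\gs(y)-\mu\|^2\le\Risk(g_0)-\frac\kappa4\sum_j\bar\theta_jT_j+C\kappa^2\tau^2+C\kappa\tau^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $U_j=\sum_i\mu_ih_j(y_i)$ and $W_j=\sum_ih_j(y_i)^2$. The rule $g_0$ vanishes on the support of every $h_j$, so
\begin{equation}\label{window-loss}
\|\gs(y)-\mu\|^2-\|g_0(y)-\mu\|^2\le\sum_j\big(49\kappa^2\theta_j^2W_j-2\kappa\theta_jU_j\big).
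\end{equation}
Fix $j$ and drop it from the notation, except in $x_j$. Note that $Q\ge\tau^3$ and that $\E\hat T=\E U=T$ by Stein's lemma.

Let $k(v)=e^{-(x(v)-x_j)/2}\chi(x(v)-x_j)$. Then $k^2\le h\le k$ and $|vh-h'|\le4\tau k$. By \eqref{null} we have $\int k^2q\le Q$, and then \eqref{p-bound} gives $\int k^2p\le6Q+2T$. Consequently
\begin{equation}\label{moments}
\Var\hat T\le C\tau^2(Q+T),\qquad\Var W\le\E W\le C(Q+T).
\end{equation}
We also have $u^2p_u(v)=u\coth(uv)s_u(v)\le(u+1/v)s_u(v)$. Using this for $u\le4\tau$ and \eqref{huge} otherwise gives $\Var U\le5\tau T+1$.

We claim that
\begin{equation}\label{theta}
\E(\theta-\bar\theta)^2\le\frac{C\tau^2}{Q+T},\qquad T\,\E\theta\ge\frac{\bar\theta T}4-C\tau .
\end{equation}
If $T>2Q$, then $\bar\theta=1$, and Chebyshev's inequality gives $\Prob(\theta\ne1)\le C\tau^2/T\le1/2$. Both claims follow. If $T\le2Q$, the first claim follows from $|\theta-\bar\theta|\le|\hat T-T|/Q$. For the second, use $\min(1,z_+)\ge z-z^2/4$ to obtain
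\[
T\,\E\theta\ge\frac{T^2}{2Q}-\frac{C\tau^2T}Q\ge\frac{T^2}{4Q}-\frac{C\tau^4}Q\ge\frac{\bar\theta T}4-C\tau .
\]

By \eqref{theta} and the Cauchy--Schwarz inequality,
\[
\E[\theta U]=T\,\E\theta+\Cov(\theta,U)\ge\frac{\bar\theta T}4-C\tau^{3/2}.
\]
Since $|\theta-\bar\theta|\le1$ and $\bar\theta^2(Q+T)\le2\bar\theta T$, the bounds \eqref{moments} and \eqref{theta} also give
\begin{align*}
\E[\theta^2W]&\le2\bar\theta^2\E W+2\E(\theta-\bar\theta)^2\,\E W+2\E\big[|\theta-\bar\theta|\,|W-\E W|\big]\\
&\le C\bar\theta T+C\tau^2 .
\end{align*}
Insert the last two bounds in \eqref{window-loss}. As $\kappa\to0$, the term $C\kappa^2\bar\theta T$ is at most $\kappa\bar\theta T/4$ for large $n$. The lemma follows.
\end{proof}

\begin{lemma}[Large thresholds]\label{lem:sparse}
Let $K=64C_1^2/c_1$. If $t^*\ge v_{16}$, then
\[
\E\|\gs(y)-\mu\|^2\le R^*+C\tau^2/L^2 .
\]
\end{lemma}

\begin{proof}
If $x^*\le9L/2$, this follows from Lemmas~\ref{lem:g0} and~\ref{lem:windows}. Assume that $9L/2<x^*\le16L$. By the same lemmas, it is enough to find $j$ such that
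\begin{equation}\label{goal}
\frac\kappa4\bar\theta_jT_j\ge C_1\frac{s(t^*)}{\tau^2}-c_1\frac{e^{x^*}}{\tau^3}.
\end{equation}
Choose $j$ with $L/3\le x^*-x_j\le7L/12$. Then $\chi(x-x_j)=1$ whenever $|x-x^*|\le L/4$.

Let $0\le\xi\le L/4$ and $\delta=\xi/\tau$. The levels $t^*\mp\delta$ have depths $x^*\pm\xi$, and $\varphi(t^*\mp\delta)\ge\frac12e^{\pm\xi}\varphi(t^*)$. Since $\delta\le t^*/2$,
\[
\sinh(u(t^*-\delta))\sinh(u(t^*+\delta))=\sinh^2(ut^*)-\sinh^2(u\delta)\ge\tfrac34\sinh^2(ut^*).
\]
The arithmetic--geometric mean inequality therefore gives, for every $u$,
\[
e^{-\xi/2}s_u(t^*-\delta)+e^{\xi/2}s_u(t^*+\delta)\ge\tfrac12s_u(t^*).
\]
Summing over the coordinates and integrating over $\xi\in[0,L/4]$, we obtain
\begin{equation}\label{spread}
T_j\ge\frac L{8\tau}\,e^{-(x^*-x_j)/2}s(t^*).
\end{equation}

If $T_j\le Q_j$, then \eqref{spread} and the choice of $K$ give
\[
\frac\kappa4\bar\theta_jT_j=\frac{KT_j^2}{4LQ_j}\ge\frac{K\,s(t^*)^2}{256\,\tau e^{x^*}}=\frac{C_1^2s(t^*)^2}{4c_1\tau e^{x^*}}.
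\]
This implies \eqref{goal}, because $A^2/(4B)\ge A-B$ for $B>0$. If $T_j>Q_j$, then $\bar\theta_j=1$. In this case \eqref{spread} gives $\kappa T_j/4\ge Ks(t^*)/(32\tau^{3/2})$, which implies \eqref{goal} for large $n$.
\end{proof}

\begin{lemma}[Deviations of the criterion]\label{lem:deviation}
Let $Z_0=\|\eta_\tau(y)-\mu\|^2-S(\eta_\tau)$. On an event $\Omega$ of probability at least $1-n^{-3}$, the following hold.
\begin{enumerate}
\item[(a)] $|S(\eta_3)-S(\eta_2)-R(3)+R(2)|\le n^{3/4}/2$.
\item[(b)] $\pen(t)\asymp\tau^{7/2}(N(t)^{1/2}+\tau)$ for all $t\in(\grid\cap[0,\tau])\cup\{v_{17}\}$.
\item[(c)] $\big|\|g(y)-\mu\|^2-S(g)-Z_0\big|\le\pen(t)$ whenever $(g,t)$ is $(\gd,0)$, $(\gs,v_{17})$, or $(f_t,t)$ with $t\in\grid\cap[1,\tau]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E S(\eta_t)=R(t)+n$, and the summands of $S(\eta_3)-S(\eta_2)$ are bounded. So (a) follows from Hoeffding's inequality. Bernstein's inequality gives $|\hat N(t)-N(t)|\le C(\tau N(t)^{1/2}+\tau^2)$ with probability at least $1-2n^{-5}$ for each $t$, and this implies (b).

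For (c), let $X(g)=\sum_i(\eps_ig(y_i)-g'(y_i))$. This is linear in $g$, and
\[
\|g(y)-\mu\|^2-S(g)-Z_0=2X(g-\eta_\tau).
\]
Consider the following deterministic pairs $(g,t)$:
\begin{itemize}
\item $(\eta_r-\eta_\tau,0)$ for $r\in\grid\cap[0,1]$;
\item $(f_t-\eta_\tau,t)$ for $t\in\grid\cap[1,\tau]$;
\item $(g_0-\eta_\tau,v_{17})$, and $(h_j,v_{17})$ for $j=0,\dots,48$.
\end{itemize}
There are at most $2n\tau$ pairs. In each of them, $g$ vanishes on $[-t,t]$, $|g|\le2\tau$ and $|g'|\le3\tau$. The summands of $X(g)$ are centered, by Stein's lemma.

Multiply the $i$th summand by $1\{|\eps_i|\le3\tau\}$. Outside an event of probability $2n^{-8}$, this changes none of the sums. The truncated summands are bounded by $9\tau^2$. Their second moments sum to at most $81\tau^4N(t)$, and their means sum to at most $1$ in absolute value. By Bernstein's inequality, each truncated sum is at most
\[
C\tau^3\big(N(t)^{1/2}+\tau\big)
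\]
in absolute value, with probability at least $1-2n^{-5}$. Take a union bound over all these events. Since $0\le\kappa\theta_j\le1$, linearity of $X$ and (b) give (c) for large $n$.
\end{proof}

The last lemma gives the lower bound. It uses a truncated second moment of the likelihood ratio, as in Ingster's work on sparse detection \cite{Ingster}.

\begin{lemma}[A prior with large regret]\label{lem:prior}
There is a finitely supported prior $\Pi$ on $\R^n$ such that every estimator $\tilde\mu$, possibly randomized, satisfies
\[
\int\Big(\E\|\tilde\mu-\mu\|^2-R^*(\mu)\Big)\,\Pi(d\mu)\ge c\,\tau^2/L^2 .
\]
\end{lemma}

\begin{proof}
Let $a=\tau(1/2+1/L)$ and $\lambda_0=\sqrt{\tau/L}$. Define
\[
\lambda(v)=\alpha e^{av-a^2/2},\qquad\text{with $\alpha$ chosen so that }\lambda(\tau)=\lambda_0 .
\]
Then $\alpha=n^{-3/4+o(1)}\le1/2$, and $\alpha\varphi(v-a)=\lambda(v)\varphi(v)$. Under $\Pi_1$, the $\mu_i$ are independent, equal to $a$ with probability $\alpha$ and to $0$ otherwise. Write $\E_1,\Prob_1$ for the resulting joint law, and $\E_0$ for the expectation when $\mu=0$.

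\smallskip\noindent\emph{The gain of a soft threshold.}
Let $t=\tau-x/\tau$ with $4L\le x\le5L$. For $Z\sim N(0,1)$,
\begin{align*}
\E\eta_t(a+Z)&=m(t-a)-m(t+a)\ge c\varphi(t-a)/\tau^2,\\
\E\eta_t(a+Z)^2&\le C\varphi(t-a)/\tau^3,\qquad\E\eta_t(Z)^2\le C\varphi(t)/\tau^3 .
\end{align*}
Also $n\varphi(t)\asymp e^x$ and $\lambda(t)=\lambda_0e^{-x/2-x/L}\ge e^{-5}\lambda_0e^{-x/2}$. Hence, for absolute constants $c_2,C_2>0$,
\begin{align*}
\E_1\big[\|\mu\|^2-\|\eta_t(y)-\mu\|^2\big]
&\ge n\alpha\,\E\big[2a\eta_t(a+Z)-\eta_t(a+Z)^2\big]-n\E\eta_t(Z)^2\\
&\ge c_2\lambda_0e^{x/2}/\tau-C_2e^x/\tau^3 .
\end{align*}
Choose $e^{x/2}=c_2\lambda_0\tau^2/(2C_2)$. Then $x=5L-\log L+O(1)$, which lies in $[4L,5L]$. We obtain
\begin{equation}\label{oracle-gain}
\E_1\big[\|\mu\|^2-R^*(\mu)\big]\ge G:=\frac{c_2^2}{4C_2}\,\frac{\tau^2}L .
\end{equation}

\smallskip\noindent\emph{The gain of an arbitrary estimator.}
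Let $\Lambda_i=1-\alpha+\lambda(y_i)$. The likelihood ratio of $y$ with respect to $\mu=0$ is $\Lambda=\prod_i\Lambda_i$. The posterior mean has coordinates $\bar\mu_i=a\lambda(y_i)/\Lambda_i\le a$. Since $n\varphi(\tau)=1/\sqrt{2\pi}$ and $2a-\tau=2\tau/L$,
\[
V:=n\int_{-\infty}^\tau\lambda^2\varphi=n\varphi(\tau)\lambda_0^2\int_0^\infty e^{-(2a-\tau)z-z^2/2}dz\le\frac1{2\sqrt{2\pi}}\le\frac14 .
\]
Moreover,
\[
n\Prob_1(y_1>\tau)\le n\bar\Phi(\tau)+\frac{n\varphi(\tau)\lambda_0}{\tau-a}\le\tau^{-1/2}.
\]
Let $E=\{\max_iy_i\le\tau\}$. We have $\int_{-\infty}^\tau(1-\alpha+\lambda)^2\varphi\le1+V/n$. By independence,
\[
\E_0\big[\Lambda^2\|\bar\mu\|^21_E\big]\le a^2V(1+V/n)^{n-1}\le\tau^2 .
\]
On $E^c$, for each $i$, either $y_i>\tau$, or $y_i\le\tau$ and some other coordinate exceeds $\tau$. Since $\Lambda_i\ge1/2$, we have $\E_1[\bar\mu_i^21\{y_i\le\tau\}]\le2a^2V/n$. Hence
\[
\E_1\big[\|\bar\mu\|^21_{E^c}\big]\le a^2\tau^{-1/2}+2a^2V\tau^{-1/2}\le2\tau^{3/2}.
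\]
Let $\delta_0=\E_0\|\tilde\mu\|^2$. This is the regret of $\tilde\mu$ at $0$, because $R^*(0)=0$, and we may assume that it is finite. By the Cauchy--Schwarz inequality,
\begin{align}
\E_1\big[\|\mu\|^2-\|\tilde\mu-\mu\|^2\big]&=\E_1\big[2\langle\bar\mu,\tilde\mu\rangle-\|\tilde\mu\|^2\big]\notag\\
&\le2\E_0\big[\Lambda\|\bar\mu\|\|\tilde\mu\|1_E\big]+\E_1\big[\|\bar\mu\|^21_{E^c}\big]\notag\\
&\le2\tau\sqrt{\delta_0}+2\tau^{3/2}.\label{any-gain}
\end{align}

\smallskip\noindent\emph{The prior.}
By \eqref{oracle-gain} and \eqref{any-gain}, the average regret $\delta_1$ under $\Pi_1$ is at least $G/2-2\tau\sqrt{\delta_0}$ for large $n$. Let $\rho=G/(4\tau^2)\le1$. Let $\Pi$ give weight $1/(1+\rho)$ to the point $0$ and weight $\rho/(1+\rho)$ to $\Pi_1$. The average regret under $\Pi$ is
\[
\frac{\delta_0+\rho\delta_1}{1+\rho}\ge\frac{\rho G/2-\rho^2\tau^2}{1+\rho}\ge\frac{G^2}{32\tau^2}=c\,\frac{\tau^2}{L^2}.\qedhere
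\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound \eqref{lower} follows from Lemma~\ref{lem:prior}. We prove \eqref{upper}.

Every rule that \eqref{final} can output satisfies $|g(v)-v|\le2\tau$. Hence $\|\hat\mu-\mu\|^2\le8n\tau^2+2\|\eps\|^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{bad}
\E\big[\|\hat\mu-\mu\|^21_{\Omega^c}\big]\le1 .
\end{equation}
On $\Omega$, Lemma~\ref{lem:deviation}(c) and the definition \eqref{final} imply
\begin{align}
\|\hat\mu-\mu\|^2&\le\|\hat g(y)-\mu\|^2,\label{vs-default}\\
\|\hat\mu-\mu\|^2&\le\|f_t(y)-\mu\|^2+2\pen(t)+2\pen(\hat v)\qquad\text{for all }t\in\grid\cap[1,\tau].\label{vs-ft}
\end{align}
Indeed, if $f_{\tilde t}$ is selected, its loss is at most $Z_0+S(f_{\tilde t})+\pen(\tilde t)$. This is at most both $Z_0+S(\hat g)-\pen(\hat v)$ and $Z_0+S(f_t)+\pen(t)$. If $\hat g$ is selected, its loss is at most
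\[
Z_0+S(\hat g)+\pen(\hat v)\le Z_0+S(f_t)+\pen(t)+2\pen(\hat v).
\]

By Lemma~\ref{lem:curve}(c), $R(3)-R(2)\ge cn$ if $t^*\le1$, and $R(3)\le R(2)$ if $t^*\ge3$. By Lemma~\ref{lem:deviation}(a), on $\Omega$ the default is $\gd$ when $t^*\le1$, and it is $\gs$ when $t^*\ge3$. If $t^*\le1$ or $t^*\ge v_{16}$, then \eqref{upper} follows from \eqref{bad}, \eqref{vs-default} and Lemmas~\ref{lem:dense} and~\ref{lem:sparse}.

It remains to consider $1<t^*<v_{16}$. Let $N^*=N(t^*)$. By Lemma~\ref{lem:curve}(b) and \eqref{null},
\[
N^*\ge N(v_{16})\ge2n\bar\Phi(v_{16})\ge c\tau^{15}.
\]
Choose $t\in\grid\cap[1,\tau]$ with $|t-t^*|\le1/n$. We have $R''\le2n$, $p\le n$ and $|p'|\le Cn$. Moreover $p(t^*)=t^*N^*\ge N^*$, because $R'(t^*)=0$. Hence
\[
R(t)\le R^*+1,\qquad N(t)\le N^*+1,\qquad p(t)\ge N^*-C .
\]
Lemma~\ref{lem:slack} now gives $\Risk(f_t)\le R^*-cN^*/\tau^3+C$.

We next check that $N(\hat v)\le C\tau N^*$ on $\Omega$. If $\hat v=0$, then $t^*<3$, so $N(0)=n\le CN^*$. If $\hat v=v_{17}$, then Lemma~\ref{lem:curve}(b) gives
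\[
N(v_{17})\le N(v_{16})\frac{\bar\Phi(v_{17})}{\bar\Phi(v_{16})}\le N^*e^{(\tau+1)L/\tau}\le2\tau N^* .
\]
By Lemma~\ref{lem:deviation}(b), $\pen(t)+\pen(\hat v)\le C\tau^4\sqrt{N^*}$ on $\Omega$. From \eqref{bad} and \eqref{vs-ft} we conclude that
\[
\E\|\hat\mu-\mu\|^2\le R^*-cN^*/\tau^3+C\tau^4\sqrt{N^*}+C .
\]
Since $N^*\ge c\tau^{15}$, the right-hand side is at most $R^*$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
For the upper bound, apply \eqref{final} to each block with $n_k\ge n_0$. On every other block use the observations themselves, which have risk $n_k$.

For the lower bound, draw the blocks of $\mu$ independently. Use the prior of Lemma~\ref{lem:prior} if $n_k\ge n_0$, and the point mass at $0$ otherwise. The regret is a sum over the blocks. For the $k$th block, the observations in the other blocks are independent of its mean and its noise, so they act as a randomization. By Lemma~\ref{lem:prior}, a block with $n_k\ge n_0$ contributes at least $c\log n_k/(\log\log n_k)^2$ on average. Every other block contributes a nonnegative amount, since $R^*(0)=0$.

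For dyadic blocks, $\sum_{k:\,n_k<n_0}n_k\le2n_0$ and $\omega\asymp J^2/(\log J)^2$ for large $J$. This gives the last assertion.
\end{proof}

\end{document}
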